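\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\area}{area}

\title{Covering Polygons with Geodesic Unit Balls:\\ Approximation Schemes and a Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to cover or partition a polygon with $n$ vertices using the minimum number $\opt$ of pieces of geodesic radius at most one. Browne and Kasthurirangan gave a $9$-approximation for simple polygons. We give a $(1+\eps)$-approximation that also applies to polygons with holes and runs in $\widetilde O(\opt)\cdot(n/\eps)^{O(1/\eps^2)}$ time. We prove that this exponent is optimal: under Gap-ETH, time $n^{\Omega(1/\eps^2)}$ is necessary. The holes are essential to the lower bound, since for simple polygons we reduce the exponent of $n$ to $O(\frac1\eps\log\frac1\eps)$.
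\end{abstract}

\section{Introduction}

Many tasks on a planar region, from placing facilities to manufacturing a part, begin by dividing the region into few pieces of bounded size. The pieces form a \emph{cover} if they may overlap, and a \emph{partition} if their interiors must be disjoint. We measure size by geodesic radius. Thus we look for a smallest set of centers from which every point of a polygon can be reached by a path of length at most one inside the polygon.

Vigan~\cite{Vigan} showed that this problem is NP-hard for polygons with holes. For simple polygons, Rabanca and Vigan~\cite{RV} gave a $2$-approximation for covering the boundary, and Chepoi, Estellon and Naves~\cite{CEN} proved that the covering and packing numbers differ by at most a constant factor. Answering a question of Abrahamsen and Rasmussen~\cite{AR}, Browne and Kasthurirangan~\cite[Theorem~1.3]{BK} obtained a $9$-approximation for covering or partitioning a whole simple polygon, in $\widetilde O(\opt^3n^2)$ time.

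Approximation schemes are known for related problems. Local search~\cite{MR} gives one for covering finitely many points with given geodesic balls, because contracting Voronoi cells yields a planar support~\cite{BC}. Aamand et al.~\cite{Aamand} made local search work over a continuum of candidates, for pieces that fit in an axis-parallel unit square; see also~\cite{Squares}. These schemes exchange $\Theta(1/\eps^2)$ pieces at a time. Jartoux and Mustafa~\cite{JM} showed that local search needs exchanges of this size for several geometric problems, but their result does not restrict other algorithms. The lower bounds of Marx~\cite{Marx} and of C\'aceres, Kisfaludi-Bak and Odak~\cite{CKO} apply to all algorithms, but in the plane they reach only the exponent $1/\eps$. For geodesic balls, the right exponent turns out to depend on whether the polygon has holes.

\subsection{Preliminaries}\label{sec:prelim}

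A \emph{polygonal domain} $P$ is a closed connected polygon, possibly with holes, and $n$ is its number of vertices. The \emph{geodesic distance} $d_P(p,q)$ is the length of a shortest path from $p$ to $q$ in $P$. Unqualified distances are Euclidean. The \emph{ball} of a center $c\in P$ is $\{p\in P: d_P(c,p)\le1\}$. We write $B(C)$ for the union of the balls of a set $C$ of centers, and say that $C$ \emph{covers} every subset of $B(C)$. Let $\opt$ be the size of a smallest set covering $P$.

Order a finite set $C\subset P$. The \emph{Voronoi cell} $V(c)$ consists of the points whose first geodesically nearest center is $c$. Its closure is the \emph{closed cell} $\cl V(c)$. By the triangle inequality, every shortest path from $c$ to a point of $V(c)$ stays in $V(c)$.

Following~\cite{BK}, a \emph{small GR-cover} of $P$ is a collection of pieces of geodesic radius at most $1$ whose union is $P$. It is a \emph{small GR-partition} if the pieces have disjoint interiors. As in~\cite[Section~2]{BK}, closed Voronoi cells are admitted as pieces, so pieces may have curved sides and, if $P$ does, holes. Both problems then have optimum $\opt$. A cover is represented by its centers. From $k$ centers we obtain a partition by computing their Voronoi diagram, in $O((n+k)\log(n+k))$ time~\cite{HS}.

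The following construction lets us avoid assumptions of general position. The cells are semialgebraic, so $P$ has a curvilinear triangulation in which every cell is a union of open simplices~\cite[Theorem~5.43]{BPRbook}. Let $\Gamma(C)$ be the plane graph formed by the edges of its barycentric subdivision. The vertices in one cell induce a connected subgraph, and every edge lies in the union of the cells of its endpoints. Contracting each cell gives a planar graph $G(C)$ on $C$. Two centers are adjacent in $G(C)$ exactly when the cell of one meets the closed cell of the other.

Our algorithms run on a real RAM that can extract the real roots of a univariate polynomial in time polynomial in its degree. Remark~\ref{rem:bits} treats Turing machines. Throughout, $\eps>0$ is small, $\ell=\lceil1/\eps\rceil$, and $\widetilde O$ hides a logarithmic factor. It suffices to prove ratios of the form $1+O(\eps)$.

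\subsection{Overview of results}

Our first result, proved in Section~\ref{sec:holes}, replaces the factor $9$ by $1+\eps$ and allows holes.

\begin{theorem}\label{thm:holes}
Given a polygonal domain $P$ and $\eps>0$, one can compute a small GR-cover and a small GR-partition of $P$ with at most $(1+\eps)\opt$ pieces in $\widetilde O(\opt)\cdot(n/\eps)^{O(1/\eps^2)}$ time.
\end{theorem}

The dependence on $n$ is higher than in~\cite{BK}, while the dependence on $\opt$ drops from cubic to near-linear. The proof combines known techniques. Most of the new ideas go into the next two theorems, which concern the exponent. In Section~\ref{sec:simple} we improve it almost quadratically for simple polygons.

\begin{theorem}\label{thm:simple}
If $P$ is a simple polygon, then a cover and a partition as in Theorem~\ref{thm:holes} can be computed in $\widetilde O(\opt)\cdot2^{O(1/\eps^3)}\,n^{O(\eps^{-1}\log\eps^{-1})}$ time.
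\end{theorem}

In Section~\ref{sec:lower} we show that no such improvement is possible with holes. The hypotheses are recalled there.

\begin{theorem}\label{thm:lower}
Consider approximating $\opt$ within a factor $1+\eps$ in rectilinear polygonal domains with rational coordinates and $\opt=O(1/\eps^2)$.
\begin{enumerate}
\item[(a)] Under Gap-ETH, there are $c,\eps_0>0$ such that for every fixed $\eps<\eps_0$ this cannot be done in $O(n^{c/\eps^2})$ time.
\item[(b)] Under ETH, for every $\zeta>0$ it cannot be done in $2^{(1/\eps)^{O(1)}}n^{O((1/\eps)^{2-\zeta})}$ time.
\end{enumerate}
Both statements allow a further factor polynomial in the bit length of a coordinate.
\end{theorem}

Section~\ref{sec:open} lists the questions that remain open.

\section{Approximation Scheme for Polygonal Domains}\label{sec:holes}

In this section we prove Theorem~\ref{thm:holes}. We localize the problem by the shifting technique of Hochbaum and Maass~\cite{HM}. We then run a continuous local search in the manner of~\cite{Aamand}, with quantifier elimination in place of linear programming.

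\subsection{Algorithm description}

There are $\ell^2$ axis-parallel grids of side $\ell$ with integer vertices. We call their closed squares \emph{boxes}. In each grid, $P$ meets $O(\opt)$ boxes. For a multiset $Y$ of centers and a box $Q$, let $Y_Q$ consist of the members whose balls meet $Q$.

\begin{observation}\label{obs:shift}
For every $Y$, some grid satisfies $\sum_Q|Y_Q|\le(1+3\eps)^2|Y|$.
\end{observation}
\begin{proof}
An interval of length $2$ contains at most three integers. So, on average over the grids, a ball meets at most $(1+3/\ell)^2$ boxes.
\end{proof}

Triangulate $P$. A \emph{tile} is a nonempty intersection of a triangle with a square of the grid $\frac1{20}\Z^2$. Tiles are convex and have diameter less than $\frac1{10}$. One center in each tile meeting $Q$ gives the \emph{trivial cover} of $P\cap Q$, of size $O(n/\eps^2)$.

We run Algorithm~\ref{alg:local} on every box that meets $P$, take the union of the results within each grid, and return the smallest union.

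\begin{algorithm}[ht]
\caption{\textsc{LocalSearchInBox}}\label{alg:local}
\begin{algorithmic}[1]
\State $A\gets$ the trivial cover of $P\cap Q$; \ $b\gets\ell^2$
\While{some $A'\subseteq A$ with $|A'|\le b$ can be replaced by fewer centers, keeping $P\cap Q$ covered}
\State perform the replacement
\EndWhile
\State \Return $A$
\end{algorithmic}
\end{algorithm}

The next lemma is a continuous form of the Voronoi argument in~\cite{BC}.

\begin{lemma}\label{lem:exchange}
Let $A$ and $Y$ be disjoint finite sets of centers. For every $p\in B(A)\cap B(Y)$, the graph $G(A\cup Y)$ has an edge between a center of $A$ and a center of $Y$ that both cover $p$.
\end{lemma}
\begin{proof}
By symmetry, assume that $p$ lies in a cell of $A$ in the diagram of $A\cup Y$. Let $y$ be the first center of $Y$ that is geodesically nearest to $p$. A shortest path from $y$ to $p$ stays in the cell of $y$ in the diagram of $Y$. In the joint diagram it therefore passes from the cell of $y$ directly to the cell of some $a\in A$, say at the point $x$. Then $a$ and $y$ are adjacent, and
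\[
d_P(a,p)\le d_P(a,x)+d_P(x,p)=d_P(y,x)+d_P(x,p)=d_P(y,p)\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If $Y$ covers $P\cap Q$, then Algorithm~\ref{alg:local} returns at most $(1+O(\eps))|Y|$ centers.
\end{lemma}
\begin{proof}
We follow~\cite{MR}. After discarding the common centers of $A$ and $Y$ and the points they cover, we may assume that $A\cap Y=\emptyset$. By Frederickson's theorem~\cite{Fred}, the planar graph $G(A\cup Y)$ has vertex sets $V_1,V_2,\dots$ of size at most $b$ with two properties. Every vertex and every edge lies within some $V_i$. If $Z$ is the set of vertices in more than one $V_i$, then $\sum_i|V_i\cap Z|=O((|A|+|Y|)/\sqrt b)$.

By Lemma~\ref{lem:exchange}, replacing $(A\cap V_i)\setminus Z$ by $Y\cap V_i$ keeps $P\cap Q$ covered. Hence $|(A\cap V_i)\setminus Z|\le|Y\cap V_i|$. Summing over $i$ gives $|A|\le|Y|+O(\eps)(|A|+|Y|)$.
\end{proof}

\subsection{Runtime analysis}

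\begin{lemma}\label{lem:exact}
Let $X\subseteq P$ be given by a quantifier-free formula of length $s\ge n$ in polynomials of bounded degree. In $(sb)^{O(b)}$ time one can find a smallest set of centers covering $X$, or report that more than $b$ are needed.
\end{lemma}
\begin{proof}
Compute $d_P(u,v)$ for all vertices $u,v$ of $P$. We have $d_P(c,p)\le1$ exactly when either $\cl{cp}\subseteq P$ and $|c-p|\le1$, or there are vertices $u,v$ with $\cl{cu},\cl{vp}\subseteq P$ and $|c-u|+d_P(u,v)+|v-p|\le1$. A segment lies in $P$ when it avoids each of $O(n)$ convex sets of constant complexity that make up the complement of $P$. Each of these conditions, and each length inequality, has a quantifier-free description of constant size. So $d_P(c,p)\le1$ has one of length $n^{O(1)}$ and bounded degree.

For $j=0,\dots,b$, consider the sentence
\[
\exists c_1,\dots,c_j\in P\ \ \forall p:\quad p\in X\ \Longrightarrow\ \textstyle\bigvee_i d_P(c_i,p)\le1 .
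\]
Two blocks of $k_1$ and $k_2$ quantifiers can be eliminated from a formula of length $s'$, bounded degree and at most one free variable with $(s')^{O(k_1k_2)}$ arithmetic operations~\cite{BPR}. Here $k_1\le2b$ and $k_2=2$, so we can find the least feasible $j$. To find the centers, leave one coordinate free and eliminate all other variables. Choose a feasible value by computing the roots of the resulting univariate polynomials, substitute it, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $Y$ be an optimal set of centers. Since $Y_Q$ covers $P\cap Q$, Lemma~\ref{lem:local} and Observation~\ref{obs:shift} give the ratio. The boxes meeting $P$ can be listed from the triangulation in $\opt\cdot(n/\eps)^{O(1)}$ time. In each box there are $O(n/\eps^2)$ replacements. To find one, try all $(n/\eps)^{O(b)}$ sets $A'$ and apply Lemma~\ref{lem:exact} to $(P\cap Q)\setminus B(A\setminus A')$.
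\end{proof}

\begin{remark}\label{rem:bits}
The real RAM is convenient because geodesic distances are sums of square roots. If the coordinates are rational and we accept radius $1+2^{-\lambda}$, then the cover can be computed on a Turing machine, at the cost of a factor polynomial in $\lambda$ and the input length.

Indeed, replace each $d_P(u,v)$ by a rational lower estimate with error at most $\xi$. A replacement that exists at the current radius $r$ still passes the test, and one that passes is valid at radius $r+\xi$. Prescribe a triangle of $P$ for each new center, in $n^{O(b)}$ ways. Approximate a solution within $\xi$ by rational points of these triangles~\cite{Renegar}, and raise $r$ by $2\xi$. Starting from $r=1$ in each box, $\xi=\Theta(2^{-\lambda}\eps^2/n)$ suffices. The final set is locally optimal at its radius $r\ge1$, so Lemma~\ref{lem:local} applies at that radius.
\end{remark}

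\section{Faster Approximation Scheme for Simple Polygons}\label{sec:simple}

In this section $P$ is simple, and we prove Theorem~\ref{thm:simple}. A planar separator pays about $\sqrt b$ extra balls to cut off $b$ balls. We will pay only $O(\log\frac1\eps)$, for two reasons. First, the defects of an optimal cover, where it does not resemble the hexagonal one, become exponentially rare with their depth (Lemma~\ref{lem:decay}). Second, a connected patch without defects can be rounded to a fixed grid with very few extra balls (Lemma~\ref{lem:round}). The algorithm can guess the rounded centers, so a cut crosses such a patch at no further cost.

A simple polygon is glued from triangles in a tree pattern, so it is a CAT(0) space~\cite[II.11.1]{BH}. Hence shortest paths are unique, and if both endpoints move by geodesic distance at most $\eta$, then so does each point of the path~\cite[II.2.2]{BH}. In particular, $\cl V(c)$ contains the shortest path from $c$ to each of its points, and it is contractible.

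\subsection{Algorithm description}

A \emph{net point} is a corner of a tile. A \emph{link} is a shortest path of length at most $2$ between net points. It is a \emph{grid link} if both ends lie in $\frac1{20}\Z^2$. A closed curve is \emph{$b$-cheap} if it consists of any number of grid links, at most $b$ other links, and at most one walk along $\partial P$ between net points. A \emph{$b$-region} is the set of points about which a $b$-cheap curve has odd winding number, or the complement of such a set. We identify regions that differ by a null set, and represent them as closed polygonal sets. The empty set and the plane are $b$-regions.

Fix a tiling of the plane by regular hexagons of circumradius $1$, and put $\gamma=10^{-6\ell-1}$. A \emph{lattice point} is a point of $P$ that is the center of one of these hexagons or lies in $\gamma\Z^2$. The algorithm rests on the following lemma, proved in Sections~\ref{sec:structure} and~\ref{sec:cut}.

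\begin{lemma}\label{lem:structure}
There is $b=O(\eps^{-1}\log\eps^{-1})$ such that every simple polygon $P$ admits the following. There is a set $\Lambda$ of lattice points, with $O(1)$ in every unit square, and a rooted tree in which every node $f$ has at most two children, a $b$-region $R_f$, and a set $M_f$ of at most $b$ centers, such that:
\begin{enumerate}
\item[(i)] the region of the root is the plane;
\item[(ii)] up to a null set, $\Lambda\cup M_f$ covers the part of $P\cap R_f$ outside the regions of the children of $f$;
\item[(iii)] $|\Lambda|+\sum_f|M_f|\le(1+O(\eps))\opt$.
\end{enumerate}
\end{lemma}

Let $\mathcal F_Q$ be the family of intersections of $b$-regions with the box $Q$. We proceed as in Section~\ref{sec:holes}, but use Algorithm~\ref{alg:dp} in each box. It guesses $\Lambda_Q$ and finds the rest by dynamic programming.

\begin{algorithm}[ht]
\caption{\textsc{SimplePolygonInBox}}\label{alg:dp}
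\begin{algorithmic}[1]
\For{each set $L$ of $O(1/\eps^2)$ lattice points within distance $1$ of $Q$}
\State $A(\emptyset)\gets\emptyset$; \ $A(R)\gets$ the trivial cover of $P\cap Q$, for all other $R\in\mathcal F_Q$
\Repeat
\For{all $R,R_1,R_2\in\mathcal F_Q$}
\State $X\gets\inter(P\cap R)\setminus(R_1\cup R_2\cup B(L))$
\If{a smallest set $M$ covering $X$ has size at most $b$}
\State replace $A(R)$ by $M\cup A(R_1)\cup A(R_2)$ if this is smaller
\EndIf
\EndFor
\Until{nothing changes}
\State record $L\cup A(Q)$
\EndFor
\State \Return the smallest recorded set
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dp}
For every grid, the sets returned for its boxes together cover $P$. For some grid their total size is at most $(1+O(\eps))\opt$.
\end{lemma}
\begin{proof}
At all times $L\cup A(R)$ covers $P\cap R$ up to a null set. Balls are closed, so the first claim follows.

Consider the iteration with $L=\Lambda_Q$. Take $R=R_f\cap Q$, and let $R_1,R_2$ come from the children of $f$, with $\emptyset$ for a missing child. The open set $X$ is covered by $(M_f)_Q$ up to a null set, and hence entirely. By induction from the leaves, the final $|A(R_f\cap Q)|$ is at most the sum of $|(M_g)_Q|$ over the nodes $g$ in the subtree of $f$. Now apply Observation~\ref{obs:shift} to the multiset union of $\Lambda$ and all $M_f$.
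\end{proof}

\subsection{The structure of an optimal cover}\label{sec:structure}

In a Voronoi diagram, two centers \emph{touch} if their closed cells meet. A center is \emph{outer} if its closed cell meets $\partial P$.

\begin{observation}\label{obs:convex}
If neither $c$ nor any center touching $c$ is outer, then $\cl V(c)$ is a convex polygon. Its sides lie on Euclidean bisectors with distinct adjacent centers.
\end{observation}
\begin{proof}
Let $x\in\cl V(c)$. Every center whose closed cell contains $x$ reaches $x$ by a shortest path in $\inter P$. This path is a segment, so the center sees a neighborhood of $x$. Near $x$ the diagram is therefore the Euclidean diagram of these centers. Thus $\cl V(c)$ is compact, connected, and locally an intersection of finitely many half-planes.
\end{proof}

Fix an optimal set $C$ of centers. Call $c\in C$ \emph{hexagonal} if $\cl V(c)$ is a convex hexagon whose vertices are within $10^{-3}$ of those of a regular hexagon inscribed in the unit circle about $c$. Such cells have area more than $2$, so every unit square contains $O(1)$ hexagonal centers. Call $c$ \emph{regular} if it has distance more than $10$ from $\partial P$, and $c$ and all centers touching it are hexagonal. All other centers are \emph{irregular}.

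Near a regular center $c$ the diagram is Euclidean. The angles at a vertex of $\cl V(c)$ are close to $120^\circ$, so exactly three cells meet there. Hence $c$ touches exactly six centers, its \emph{neighbors}, and consecutive neighbors share a side. The seven closed cells contain the $\frac1{10}$-neighborhood of $\cl V(c)$. A \emph{grain} is a connected component of the regular centers under touching.

The \emph{depth} of $c$ is the least number of irregular centers in a sequence that starts at an outer center, ends at $c$, and in which consecutive centers touch. Outer centers are irregular and have depth $1$. All centers of a grain have the same depth. Let $N_j$ be the set of irregular centers of depth $j$. Let $S_j$ consist of the regular centers of depth $j$ and all centers of larger depth. Directly from the definition,
\begin{equation}\label{eq:ring}
\text{a center outside $S_j$ that touches a center of $S_j$ belongs to $N_j$.}
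\end{equation}

We now compare $S_j$ with the hexagonal cover of the same area. The area estimate is the classical argument of Fejes T\'oth~\cite{FT}.

\begin{lemma}\label{lem:decay}
Let $j\ge3$, $S=S_j$, $N=N_j$ and $C'=C\setminus S$. Write $V'(c)$ for the cells in the diagram of $C'$, and let $F=\{p\in P:d_P(p,C')>2\}$.
\begin{enumerate}
\item[(i)] If $c\in C'\setminus N$, then $V'(c)=V(c)$. If $c\in N$, then $O(1)$ centers cover $\cl{V'}(c)\setminus F$.
\item[(ii)] Every point of $F$ has distance more than $1$ from $\partial P$. Some set $\Lambda_0$ of at most $|S|+O(|N|)$ hexagon centers and integer points covers $F$.
\item[(iii)] $S$ contains $O(|N|)$ irregular centers.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the union of the closed cells of $S$. Centers of depth at least $3$ touch no outer center. So the cells of $S$ are convex polygons and $U\cap\partial P=\emptyset$. By~\eqref{eq:ring}, $\partial U$ lies in the closed cells of $N$.

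(i) We have $V(c)\subseteq V'(c)\subseteq V(c)\cup U$. As $V'(c)$ is connected, it can differ from $V(c)$ only if $c\in N$. Let $c\in N$. No center of $N$ is outer in the new diagram. A center outside $N$ that touches $c$ in the new diagram already touched it in the old one, so it is not outer either. By Observation~\ref{obs:convex}, $\cl{V'}(c)$ is convex. Hence $\cl{V'}(c)\setminus F$ is a convex subset of $P$ of diameter at most $4$, and $O(1)$ centers cover it.

(ii) Let $p\in F$. Then $p\in U$. The point of $\partial P$ nearest to $p$ is visible from $p$ and is covered by $C'$, so it has distance more than $1$ from $p$. Let $\Lambda_0$ consist of the centers of the hexagons of the tiling that lie in $U$, and the integer points of $P$ within distance $4$ of $N$. If a hexagon containing $p$ lies in $U$, its center covers $p$. Otherwise $p$ is within distance $2$ of $\partial U$, and so within distance $3$ of $N$. Then the integer point nearest to $p$ belongs to $\Lambda_0$ and covers $p$. With $h=3\sqrt3/2$, we have $|\Lambda_0|\le\area(U)/h+O(|N|)$.

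A convex $s$-gon in a unit disk has area at most $\frac s2\sin\frac{2\pi}s$. For $s\ne6$ this is at most $h+0.18(s-6)-0.04$; check $s\le9$ directly and use the bound $\pi$ for $s\ge10$. For $s=6$ the maximum $h$ is attained only by inscribed regular hexagons. By compactness there is an absolute constant $\kappa>0$ with the following property. A cell of $S$ with $s$ sides has area at most $h+0.18(s-6)$, and its area is smaller than this by at least $\kappa$ if its center is not hexagonal.

Since $G(C)$ is planar, the cells of $S$ have at most $6(|S|+|N|)$ sides in total. If $\nu$ centers of $S$ are not hexagonal, then $\area(U)\le h|S|+O(|N|)-\kappa\nu$. Therefore
\begin{equation}\label{eq:saving}
|\Lambda_0|\le|S|-\kappa\nu/h+O(|N|).
\end{equation}

(iii) The set $C'\cup\Lambda_0$, together with the $O(|N|)$ centers from (i), covers $P$. Since $C$ is optimal, \eqref{eq:saving} gives $\nu=O(|N|)$. Now let $c\in S$ be hexagonal but irregular. If $c$ touches a non-hexagonal center, that center is within distance $2$, and it lies in $N$ or is counted by $\nu$. Otherwise $c$ is within distance $10$ of $\partial P$, hence of $\partial U$, and so within distance $11$ of $N$. Hexagonal centers have bounded density, so there are $O(\nu+|N|)$ such centers $c$.
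\end{proof}

\begin{corollary}\label{cor:depth}
There is $D$ with $3\le D=O(\log\frac1\eps)$ and $|N_D|\le\eps\,\opt$.
\end{corollary}
\begin{proof}
Let $t_j=\sum_{i\ge j}|N_i|$. By Lemma~\ref{lem:decay}(iii), $t_{j+1}\le a(t_j-t_{j+1})$ for $j\ge3$ and an absolute constant $a$. Hence $t_{j+1}\le\frac a{a+1}t_j$.
\end{proof}

Next we round grains. A hexagonal cover has no slack, so its centers cannot be rounded independently. However, slack created in one place spreads through a grain.

\begin{lemma}\label{lem:round}
Let $W$ be the union of $g$ grains, and let $W^+$ consist of $W$ and all neighbors of its centers. The closed cells of $W^+$ can be covered by at most $|W^+|+O(g+\eps|W|)$ points of $\gamma\Z^2$, with $O(1)$ in every unit square.
\end{lemma}
\begin{proof}
All points in this proof are far from $\partial P$, so their balls are Euclidean disks. We choose points one at a time. A center is \emph{settled with margin $\rho$} if the points chosen so far cover its closed cell and the disks of radius $\rho$ about the six vertices.

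\emph{One step.} Let $w\in W^+$ and $\rho\le\frac1{10}$, and suppose that the disks of radius $\rho$ about three consecutive vertices of $\cl V(w)$ are covered. Let $v_1,v_2,v_3$ be the other vertices in order, and let $u$ be the unit vector from $w$ towards $v_2$. We claim that any point $w'$ within $\rho/100$ of $w+\frac\rho{10}u$ settles $w$ with margin $\rho/100$.

We have $|v_i-w|\le1$ and $\langle v_i-w,u\rangle\ge0.49$. Hence $|v_i-w-\frac\rho{10}u|\le1-0.048\rho$ and $|v_i-w'|\le1-0.038\rho$. So $w'$ covers the required disks about the $v_i$. Now let $v$ be one of the first three vertices, let $e$ be the unit direction of a side leaving $v$, and put $z=v+\rho e$. Since $\langle v-w,e\rangle\le-0.49$, we get $|z-w|\le1-0.44\rho$, and so $|z-w'|\le1$. The cell is the union of three corner triangles, which are already covered, and the convex hull of $v_1,v_2,v_3$ and the six points $z$. This proves the claim.

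\emph{Spreading.} In each of the $g$ grains choose a maximal set of \emph{seeds} whose pairwise graph distances in the grain exceed $\ell$. There are $O(g+\eps|W|)$ seeds. Choose all integer points within distance $5$ of a seed. This settles the seeds and their neighbors with margin $\frac1{10}$.

Suppose that all centers of $W$ at graph distance less than $i$ from the seeds, and their neighbors, are settled with margin $10^{-6(i-1)-1}$. Let $c\in W$ be at graph distance $i$. Then $c$ and three consecutive neighbors of $c$ are settled. The next neighbor in cyclic order shares two consecutive sides with settled cells, so the step above applies to it. Three steps settle all neighbors of $c$ with margin $10^{-6i-1}$.

Perform each of these three steps for all such $c$ before the next one, and skip every center that is already settled. Its margin is large enough, since the required margin only decreases. After stage $i=\ell$, all of $W^+$ is settled, and we have chosen at most one point $w'$ for each $w\in W^+$. Every step has $\rho/100\ge\gamma$, so we can take $w'\in\gamma\Z^2$. The density bound follows from that for hexagonal centers.
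\end{proof}

\subsection{Cutting the polygon}\label{sec:cut}

We cut along fundamental cycles of a shallow spanning tree, in the manner of Lipton and Tarjan~\cite{LT}, and then deform these cycles into cheap curves.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Take $D$ from Corollary~\ref{cor:depth}, and use the notation of Lemma~\ref{lem:decay} with $j=D$. In this proof, cells are those of $C'$.

\emph{Step 1: a shallow tree.} Add to $\Gamma(C')$ a vertex $\infty$ outside $P$, and join it outside $P$ to all vertices on $\partial P$. As $P$ is simple, this gives a triangulation $\Gamma$ of the sphere.

Every grain lies entirely in $S$ or in $C'$. A sequence that attains the depth of a center of $C'$ stays in $C'$ and has at most $D$ irregular members. Touching centers are at distance at most $2$ in $G(C')$, through the cell containing a common point. In the same way, an outer cell is within two steps of $\infty$. So if we contract every cell and then every grain, all vertices are within distance $O(D)$ of $\infty$.

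Take a breadth-first tree of the contracted graph, and expand it by spanning trees of the grains and of the cells. This gives a spanning tree $T$ of $\Gamma$. Every fundamental cycle of $T$ visits $O(D)$ grains and $O(D)$ irregular cells, and it enters each cell at most twice.

\emph{Step 2: chunks.} The edges outside $T$ form a spanning tree of the dual graph. Root it at a leaf, so that every face has at most two children. For a non-root face $f$, the faces of its subtree fill one side of a fundamental cycle $Z_f$. Assign each center of $C'$ to a closed face containing it. A closed face meets at most three cells, so it receives at most three centers.

Let $r=D\ell$. Working upwards, mark a face whenever its subtree, without the subtrees of earlier marks, has received at least $r$ centers. Then mark the root and all lowest common ancestors of marked faces. There are at most $2\,\opt/r$ marked faces besides the root. The marked faces, ordered by ancestry, form the tree of the lemma, and each has at most two children in it. The \emph{chunk} of a marked face $f$ is its subtree without the subtrees of these children. It has received $O(r)$ centers.

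\emph{Step 3: the set $\Lambda$.} Let $W$ be the union of the grains visited by the cycles $Z_f$ of marked faces. There are $O(D\,\opt/r)=O(\eps\,\opt)$ such grains. Let $\Lambda$ be the union of $\Lambda_0$ and the set that Lemma~\ref{lem:round} gives for $W$. By~\eqref{eq:ring}, $W^+\subseteq C'$.

For $c\in N$, let $J(c)$ be the $O(1)$ centers of Lemma~\ref{lem:decay}(i). Put $J(c)=\emptyset$ for $c\in W^+\setminus N$, and $J(c)=\{c\}$ for the other $c\in C'$. Then $\Lambda\cup J(c)$ covers $\cl{V'}(c)$ for every $c\in C'$, and
\begin{equation}\label{eq:count}
|\Lambda|+\sum_{c\in C'}|J(c)|\le|S|+|W^+|+(|C'|-|W^+|)+O(\eps\,\opt)=(1+O(\eps))\opt .
\end{equation}

\emph{Step 4: cheap curves.} Let $f$ be a marked non-root face. We construct a set $E_f$ of $O(D)$ centers such that $\Lambda\cup E_f$ covers every cell visited by $Z_f$. We also deform $Z_f$ on the sphere into an $O(D)$-cheap curve, so that $\Lambda\cup E_f$ covers every point of $\inter P$ swept by the deformation.

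If $Z_f$ passes through $\infty$, deform its two edges there, outside $\inter P$, into an arc of $\partial P$. The rest of $Z_f$ splits into arcs that each lie in the closed cell of a visited center $c$. Only $O(D)$ of these arcs belong to irregular centers. Put $J(c)$ into $E_f$ for each such center; the visited regular cells are covered by $\Lambda$. Within the contractible set $\cl{V'}(c)$, deform each arc into the two shortest paths that join its ends to $c$. Call these paths \emph{spokes}.

Subdivide each spoke at its ends and at the points at geodesic distance $1,2,\dots$ from $c$. Move each subdivision point $y$ to a net point, along a segment in $P$ of length at most $\frac1{10}$. If $y\in\partial P$, move it along $\partial P$. If $y$ has distance more than $1$ from $\partial P$, move it to a point of $\frac1{20}\Z^2$. Keep the pieces shortest paths throughout. They become links, and they sweep only points within geodesic distance $\frac1{10}$ of the spokes.

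If $c$ is regular, all these links are grid links, and $\Lambda$ covers the swept points because it covers the original cells of $c$ and its neighbors. Let $c$ be irregular. The point of a spoke at geodesic distance $t$ from $c$ is at geodesic distance $t$ from $C'$. For $t>2$ it lies in $F$, so by Lemma~\ref{lem:decay}(ii) all but three links of the spoke are grid links. For $t>2.1$ its whole geodesic $\frac1{10}$-neighborhood lies in $F$ and is covered by $\Lambda_0$. Two centers cover the neighborhood of the part with $t\le2.1$, and we add them to $E_f$. This completes the construction.

A deformation that avoids two points preserves whether their winding numbers have the same parity. So one of the two regions of the cheap curve agrees with the subtree of $f$ on $\inter P\setminus B(\Lambda\cup E_f)$. Let $R_f$ be this region. For the root, let $R_f$ be the plane and $E_f=\emptyset$.

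\emph{Step 5: the sets $M_f$.} Let $M_f$ be the union of $E_f$, the sets $E_g$ of the children $g$ of $f$, and the sets $J(c)$ of the centers assigned to the chunk of $f$. Then $|M_f|=O(r)=O(\eps^{-1}\log\eps^{-1})$. Property (iii) follows from~\eqref{eq:count} and $\sum_f|E_f|=O(\eps\,\opt)$.

For (ii), take a point $p\in\inter P$ that lies in $R_f$, outside the regions of the children, and on none of the curves. Suppose that $p$ is not covered by $\Lambda$, $E_f$ or the sets $E_g$. Then $p$ lies in the chunk of $f$, and its cell $V'(c)$ avoids the cycles that bound the chunk. The cell is connected, so it lies inside the chunk. Hence $c$ is assigned to the chunk, and $J(c)\subseteq M_f$ covers $p$.
\end{proof}

\subsection{Runtime analysis}

\begin{lemma}\label{lem:family}
The family $\mathcal F_Q$ has size $2^{O(1/\eps^2)}(n/\eps)^{O(b)}$. A family containing it can be listed within the same time bound, and each member has complexity $(n/\eps)^{O(1)}$.
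\end{lemma}
\begin{proof}
Up to complement, the intersection of a region with $Q$ is determined by the part of its curve in $\inter Q$, with multiplicities taken modulo $2$. Only $O(1/\eps^2)$ grid links and $(n/\eps)^{O(1)}$ other links meet $Q$. Modulo $2$, the walk along $\partial P$ is empty, all of $\partial P$, or an arc between net points. So there are $(n/\eps)^{O(1)}$ possibilities for its part in $Q$. For each choice, compute the arrangement in $Q$. If its faces have a two-coloring that changes exactly across the edges of odd multiplicity, list both color classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Lemma~\ref{lem:dp} gives the ratio, and it remains valid for the larger family of Lemma~\ref{lem:family}. In each box there are $(\ell/\gamma)^{O(\ell^2)}=2^{O(1/\eps^3)}$ choices of $L$. For each choice, every set $A(R)$ changes $O(n/\eps^2)$ times, and each triple of regions takes $(n/\eps)^{O(b)}$ time by Lemma~\ref{lem:exact}. So a box takes $2^{O(1/\eps^3)}n^{O(b)}$ time, and there are $O(\opt/\eps^2)$ boxes in all.
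\end{proof}

\section{Lower Bound for Polygonal Domains}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Consider 3-CNF formulas with $\mu$ clauses in which every variable occurs at most $\Delta$ times. Call a formula \emph{far} if every assignment violates at least $\beta\mu$ clauses. Gap-ETH~\cite{Dinur16,MRag}, in its standard form with bounded occurrences~\cite{PY}, states that for some constants $\alpha,\beta,\Delta>0$ no $O(2^{\alpha\mu})$-time algorithm distinguishes satisfiable formulas from far ones. ETH implies that satisfiability of 3-CNF formulas with $\nu$ clauses cannot be decided in $2^{o(\nu)}$ time~\cite{IPZ}. Implied constants below may depend on $\beta$ and $\Delta$.

As in~\cite{Marx}, we use an $m\times m$ array of gadgets that communicate through small displacements. To obtain the exponent $m^2$, we let each gadget choose only $O(\mu/m^2)$ bits, while a single displacement carries a sum that depends on a whole row or column. The radius is exact, so this precision requires no additional vertices.

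\subsection{A system of equations}

\begin{lemma}\label{lem:system}
Let $m^5\le\mu$. In $2^{O(\mu/m^2)}$ time one can compute from the formula nonempty sets $X_{ij},Y_{ij},Z_{ij}$ of $O(\mu)$-bit integers, for $1\le i,j\le m$, with the following property. Consider the equations
\begin{equation}\label{eq:system}
\sum_jx_{ij}=0\ \ \text{for all }i,\qquad\sum_iy_{ij}=0\ \ \text{for all }j,\qquad x_{ij}+y_{ij}+z_{ij}=0\ \ \text{for all }i,j,
\end{equation}
in unknowns $x_{ij}\in X_{ij}$, $y_{ij}\in Y_{ij}$, $z_{ij}\in Z_{ij}$. If the formula is satisfiable, they have a solution. If it is far, every choice of values violates $\Omega(m)$ of them.
\end{lemma}
\begin{proof}
Divide the variables among $m$ rows so that each row accounts for $O(\mu/m)$ occurrences. The \emph{type} of a clause is the list of the rows of its variables. There are $O(m^3)$ types. Spread the clauses of each type evenly over $m$ columns. An occurrence of a variable of row $i$ in a clause of column $j$ has \emph{position} $(i,j)$. Each column has $\mu/m+O(m^3)=O(\mu/m)$ clauses. Each position has $O(\mu/m^2+m^3)=O(\mu/m^2)$ occurrences.

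Give each occurrence $o$ a truth bit $t_o$ and a witness bit $w_o$. We allow $w_o=1$ only if the value $t_o$ makes the literal true. Impose $t_o-t_{o'}=0$ for consecutive occurrences of a variable, and $\sum_ow_o-1=0$ over the occurrences of each clause. Charge the term $-1$ to the first occurrence of the clause.

As in reductions to Subset Sum, number these $O(\mu)$ constraints and multiply the $q$-th by $3^q$. Each left side has absolute value at most $2$, so a sum of weighted left sides vanishes only if all of them do. An allowed choice of the bits at position $(i,j)$ contributes a number $x$ to the sum of the variable constraints of row $i$, and a number $y$ to the sum of the clause constraints of column $j$. Let $S_{ij}$ be the set of these pairs $(x,y)$.

Multiply all second coordinates by one integer larger than $2\max|x|$. Let $X_{ij}$ and $Y_{ij}$ be the two projections of $S_{ij}$, and let $Z_{ij}=\{-x-y:(x,y)\in S_{ij}\}$. The third equation of~\eqref{eq:system} then forces $(x_{ij},y_{ij})\in S_{ij}$.

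A satisfying assignment with one witness per clause gives a solution. Conversely, suppose that some values violate $t$ equations. Replace each pair outside its set $S_{ij}$ by an arbitrary pair of that set, and choose bits that produce all the pairs. At most $2t$ row and column equations are now violated. The other rows assign consistent truth values to their variables. These satisfy every clause that is neither in a violated column nor contains a variable of a violated row. So some assignment violates only $O(t\mu/m)$ clauses, and for a far formula $t=\Omega(m)$.
\end{proof}

\subsection{Construction of the domain}

We first build a plane graph. Each unknown is a node, called a \emph{selector}, and its \emph{range} is the set of allowed values. Each equation gives two inequalities, $\sigma\cdot(\text{left side})\ge0$ for $\sigma=\pm1$. We represent an inequality by a tree whose leaves are selectors and whose inner nodes, called \emph{adders}, have degree $3$. For an equation $x_{ij}+y_{ij}+z_{ij}=0$ this is a star. For a row or column it is a path of $m$ adders, one per position and joined to the selector there, with a new selector of range $\{0\}$ at each end. The edges of the tree have \emph{sign} $\sigma$. A selector has at most two edges of each sign.

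Each position has $O(1)$ nodes, and edges join equal or adjacent positions. Repeating one fixed picture gives a rectilinear drawing in which each edge has length less than $1$ and has $O(1)$ bends and crossings. We arrange that at every selector the edges of equal sign are consecutive. Place a new node, a \emph{crossover}, at each crossing. The resulting plane graph has $k=O(m^2)$ nodes. Each tree, with the crossovers on it, has $O(m)$ nodes. Each node lies on the trees of at most two equations.

Let $\rho\le\frac1{100}$ be a constant power of two that is small compared with the features of the drawing. Let $M$ be one plus the sum, over all selectors, of the largest absolute value in the range. Let $\delta=\Theta(1/(mM^2))$ be a power of two, with a sufficiently small implied constant, and put $\tau=\delta^2M^2$. Then $\delta M$ is much smaller than $\rho$, and every term $O(m\tau)$ below is smaller than $\delta$.

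Replace each node by a \emph{gadget}, described in coordinates with the node as origin.
\begin{itemize}
\item A crossover is the filled square $[-\rho,\rho]^2$, with \emph{ports} $(\pm\rho,0)$ and $(0,\pm\rho)$, and \emph{root} $(\rho,\rho)$.
\item An adder is the same square with the same root, and with ports $(\rho,0)$ and $(-\rho/\sqrt3,\pm\rho)$. The unit vectors towards these three ports sum to zero.
\item A selector consists of the \emph{base} $[-2\rho,2\rho]\times\{0\}$, the filled rectangle $[-\rho,\rho]\times[\rho,2\rho]$, and a \emph{rung} $\{\delta z\}\times[0,\rho]$ for every $z$ in its range. Its root is $(0,2\rho)$. Its edges of sign $\sigma$ use the port $(2\sigma\rho,0)$.
\end{itemize}
Reroute each edge to its ports. If these are $p$ and $q$, each in the coordinates of its own gadget, lengthen the edge to a rectilinear \emph{wire} of length $2-|p|-|q|$. Attach to each root a rectilinear dead end of length $1-2\rho$, the \emph{tail}. Meanders with $O(1)$ bends achieve these lengths without creating intersections.

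Finally, round the corners and the ports to the grid $\delta^2\Z^2$. This changes lengths by $O(\tau)$. Let $K$ be the union of all gadgets, wires and tails, with its shortest-path metric $d_K$. We will thicken $K$ into a polygonal domain at the end.

\subsection{Analysis}

\begin{lemma}\label{lem:complete}
If~\eqref{eq:system} has a solution, then $K$ can be covered by $k$ balls of radius $1+O(\tau)$.
\end{lemma}
\begin{proof}
For an edge $e$ at a node $v$, cut the tree of $e$ at $e$. Let $a(v,e)$ be $\sigma$ times the sum of the values of the leaves on the side of $v$. The numbers at the two ends of an edge sum to zero. So do the three numbers at an adder, and the numbers at two opposite ports of a crossover.

In a selector with value $z$, put a center at $c_v=(\delta z,0)$. In any other gadget, put it at the point $c_v$ with $\langle c_v,u_e\rangle=\delta a(v,e)$ for all edges $e$ at $v$, where $u_e$ is the unit vector towards the unrounded port of $e$. The zero sums make these conditions consistent, and $|c_v|=O(\delta M)$. In all cases the distance from $c_v$ to the port $p$ of $e$ is $|p|-\delta a(v,e)+O(\tau)$.

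Hence the two centers at the ends of a wire are joined through it by a path of length $2+O(\tau)$, and they cover it. Each center covers its gadget. It is within $2\rho+O(\tau)$ of the root, through the rung above it in a selector, so it also covers the tail.
\end{proof}

\begin{lemma}\label{lem:sound}
If $K$ is covered by $k+t$ balls of radius $r=1+O(\tau)$, then some choice of values violates at most $2t$ equations of~\eqref{eq:system}.
\end{lemma}
\begin{proof}
Cut every wire at its midpoint. This divides $K$ into one \emph{territory} per node. Let $c_v$ be a center that covers the tip of the tail of $v$. It lies on the tail or within $d_K$-distance $2\rho+O(\tau)$ of the root, and hence in the territory of $v$. Call $v$ \emph{faulty} if its territory contains another center. At most $t$ nodes are faulty.

For an edge $e$ at $v$ with port $p$, let $s(v,e)=-d_K(c_v,p)$ if $c_v$ lies on the wire $e$, and $s(v,e)=d_K(c_v,p)$ otherwise. The part of the wire covered by $c_v$ is an initial piece of length $r-s(v,e)\le1+4\rho$, which is empty if this number is negative. Define the \emph{gain} $g(v,e)=|p|-s(v,e)$. We prove three inequalities.

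\emph{Wires: if neither end of $e=uv$ is faulty, then $g(u,e)+g(v,e)\ge-O(\tau)$.} Any center other than $c_u,c_v$ must traverse half of another wire to reach $e$. So it does not cover points of $e$ farther than $\frac14$ from both ends. A gap between the pieces covered by $c_u$ and $c_v$ would contain such a point, since both pieces have length at most $1+4\rho$. Hence $2r-s(u,e)-s(v,e)$ is at least the length of the wire, which is the claim.

\emph{Squares: the three gains at an adder sum to at most $O(\tau)$, and so do the gains at two opposite ports of a crossover.} Suppose first that $c_v$ is not on a wire. Since $d_K$ is at least the Euclidean distance, $g(v,e)\le|p|-|p-c_v|\le\langle c_v,u_e\rangle+O(\tau)$. The relevant vectors $u_e$ sum to zero, and the claim follows. If $c_v$ is on a wire, moving it back to the port lowers the gain of that wire and raises every other gain by the same amount. This does not decrease the sums, so the claim holds here too.

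\emph{Selectors: there is a value $z$ in the range of $v$ such that $g(v,e)\le\sigma\delta z+O(\tau)$ for every edge $e$ at $v$, where $\sigma$ is the sign of $e$.} A point of the base at distance $x$ from the nearest rung has $d_K$-distance at least $2\rho+x$ from the root. So $c_v$ is not on a wire. If it is on the base or on a rung, its first coordinate is $\delta z+O(\tau)$ for some $z$ in the range, and the Euclidean distance to the ports gives the claim. Otherwise $c_v$ is in the rectangle or on the tail, and a path to a port must descend a whole rung. Then $g(v,e)\le\delta M-\rho\le-\delta M$, and any $z$ in the range works.

Give each unknown this value $z$. Consider a tree of sign $\sigma$ without faulty nodes. Sum the wire inequalities over its edges and regroup the gains by nodes. The other two inequalities show that $\sigma\delta$ times the sum of its leaf values is at least $-O(m\tau)>-\delta$. The values are integers, so the inequality represented by the tree holds. Thus every violated equation has a faulty node on one of its two trees, and there are at most $2t$ such equations.
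\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The set $K$ is a union of closed edges and squares of the grid $\delta^2\Z^2$. Put $\eta=\tau\delta^2$ and $P_0=K+[-\eta,\eta]^2$. This is a rectilinear polygonal domain with $n\le2^{O(\mu/m^2)}$ vertices and $O(\mu)$-bit coordinates. A cover of $K$ with radius $r$ covers $P_0$ with radius $r+2\eta$.

For the converse, let $\phi:\mathbb R\to\mathbb R$ collapse each interval $[i\delta^2-\eta,i\delta^2+\eta]$ to its midpoint and be linear in between. Applied to both coordinates, $\phi$ maps $P_0$ onto $K$ and is $(1-2\tau)^{-1}$-Lipschitz. So a cover of $P_0$ with radius $r$ gives a cover of $K$ of the same size with radius $r/(1-2\tau)$.

Let $P$ be $P_0$ scaled by $1/(1+a\tau)$, for a sufficiently large integer constant $a$. By Lemmas~\ref{lem:system}--\ref{lem:sound},
\[
\opt\le k\ \text{ if the formula is satisfiable},\qquad\opt\ge k+\Omega(m)\ \text{ if it is far}.
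\]
In all cases $\opt=O(m^2)$, since one ball per gadget, wire and tail suffices. As $k=O(m^2)$, there is a constant $a'>0$ such that a $(1+\eps)$-approximation with $\eps\le a'/m$ distinguishes the two cases.

For (a), take $m=\lfloor a'/\eps\rfloor$ and let $\mu$ grow. The construction takes $2^{O(\eps^2\mu)}$ time, and the assumed algorithm takes $2^{O(c\mu)}\mu^{O(1)}$ time. For sufficiently small $c$ and $\eps_0$, this contradicts Gap-ETH.

For (b), we may assume $\zeta<1$, and we argue as in~\cite{Marx}. The quasi-linear PCP theorem~\cite{Dinur07}, together with~\cite{PY}, turns a formula with $\nu$ clauses in polynomial time into one with $\mu=\nu\log^{O(1)}\nu$ clauses and bounded occurrences. The new formula is satisfiable if the old one is, and far otherwise. Take $m=\lceil\mu^\theta\rceil$ and $\eps=a'/m$, where $0<\theta<\frac15$ is so small that the factor $2^{(1/\eps)^{O(1)}}$ is $2^{O(\sqrt\mu)}$. The total time is $2^{O(\sqrt\mu+\mu/m^\zeta)}=2^{o(\nu)}$, contradicting ETH.
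\end{proof}

\begin{remark}
The reduction applies to any machine model for which the hypothesis is assumed, including the real RAM of Theorem~\ref{thm:holes}. Moreover, in the far case $k+\Omega(m)$ balls are needed even at radius $1+\tau$, and $\log(1/\tau)=O(\mu)$. So the lower bound also holds for the problem solved in Remark~\ref{rem:bits}. For that problem the exponent $\Theta(1/\eps^2)$ is tight under the usual Gap-ETH for Turing machines.
\end{remark}

\section{Open Questions}\label{sec:open}

Under Gap-ETH, our results determine the exponent for polygonal domains up to a constant factor. For simple polygons we prove only an upper bound. Its factor $\log\frac1\eps$ counts the irregular cells and the grains on a cut, and we do not know whether it can be removed. The domains of Section~\ref{sec:lower} have many holes, so it is also natural to ask how the exponent depends on their number. Finally, our results concern only the radius problems. Lemma~\ref{lem:exchange} relies on each piece having a center, and we do not know an analogue for pieces of unit geodesic diameter in a domain with holes.

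\end{document}
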